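\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cU}{{\mathcal U}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Occ}{Occ}

\numberwithin{equation}{section}

\begin{document}

\title{Small boundaries and mean dimension pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 1$ we construct a free minimal action of $\Zb^d$ in which any two distinct points form an SBP pair, while a generic point belongs to no mean dimension pair. This answers a question of Kerr and Li in the negative. It also shows that collapsing the mean dimension pairs of a free minimal action need not produce a factor of mean dimension zero. More generally, every topologically free minimal action of a countably infinite amenable group has a minimal almost one-to-one extension whose mean dimension pairs all lie in the fibres and whose SBP pairs cover all mean dimension pairs of the base. The proof uses a lifting theorem for factor maps.
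\end{abstract}

\maketitle

\section{Introduction}

There are two established ways of saying that an action $G\curvearrowright X$ of a countably infinite amenable group on a compact metrizable space is zero-dimensional on average:
\begin{itemize}
\item the small boundary property (SBP), modelled on inductive dimension, which asks that points can be separated by closed sets that are \emph{small}, i.e., null for all invariant probability measures,
\item the vanishing of mean dimension, modelled on covering dimension.
\end{itemize}
Lindenstrauss and Weiss proved that the first implies the second \cite{LinWei00}. The converse holds for free minimal actions of $\Zb$ \cite{Lin99} and of $\Zb^d$ \cite{GutLinTsu16}, and for all actions with the uniform Rokhlin property \cite{Niu21}.

Both notions have been localized to pairs of points, following the example of entropy pairs. For disjoint closed sets $A_0,A_1\subseteq X$ write $\mdim(A_0,A_1)$ for the mean dimension of the open cover $\{X\setminus A_0,X\setminus A_1\}$. Two distinct points $x_0,x_1$ form a \emph{mean dimension pair}, in the sense of Garc\'{\i}a-Ramos and Gutman \cite{GarGut24}, if $\mdim(A_0,A_1)>0$ for all disjoint closed neighbourhoods $A_0$ of $x_0$ and $A_1$ of $x_1$. They form an \emph{SBP pair}, in the sense of Kerr and Li \cite{KerLi24}, if no small closed set separates them. Every mean dimension pair is an SBP pair \cite[Theorem~4.4]{KerLi24}. Kerr and Li asked whether the converse holds for free minimal actions of $\Zb^d$ \cite[Question~4.5]{KerLi24}, that is, whether the theorems of \cite{Lin99,GutLinTsu16} are true pair by pair. We show that the two kinds of pairs can be very far apart.

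\begin{theoremi}\label{T-main}
For every $d\ge 1$ there is a free minimal action $\Zb^d\curvearrowright X$ on a compact metrizable space such that
\begin{enumerate}
\item any two distinct points of $X$ form an SBP pair,
\item there is a dense $G_\delta$ subset of $X$ none of whose points belongs to a mean dimension pair.
\end{enumerate}
\end{theoremi}

The discrepancy can be created over any topologically free minimal action that has a mean dimension pair. Recall that a factor map between minimal actions is \emph{almost one-to-one} if the points which are alone in their fibre form a dense set. This set is always a $G_\delta$.

\begin{theoremi}\label{T-extension}
Let $G\curvearrowright Y$ be a topologically free minimal action of a countably infinite amenable group on a compact metrizable space, and let $\eps>0$. Then there are a minimal action $G\curvearrowright X$ on a compact metrizable space, of mean dimension less than $\eps$, and an almost one-to-one factor map $\pi:X\to Y$ such that
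\begin{enumerate}
\item $\pi(x_0)=\pi(x_1)$ for every mean dimension pair $(x_0,x_1)$ of $X$,
\item every mean dimension pair of $Y$ is the image under $\pi\times\pi$ of an SBP pair of $X$.
\end{enumerate}
\end{theoremi}

What does localize is an approximate statement. Under the uniform Rokhlin property, $\mdim(A_0,A_1)$ is the infimum of the capacities of the closed sets separating $A_0$ from $A_1$ (Proposition~\ref{P-capacity}). The question of Kerr and Li is therefore about whether an infimum equal to zero is attained. When the whole action has mean dimension zero it is, because one can pass to a thinner separator inside any neighbourhood of a given one. To prevent this we cut $Y$ along countably many separators and bridge the $k$th cut by an interval which orbits may visit only with a frequency $\delta_k$, where $\delta_k\to 0$. Each bridge supplies separators of capacity at most $\delta_k$, but no further gain is available inside it. The map $\pi$ is a dynamical relative of the Cantor function, with the bridges in the role of the complementary intervals.

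The main work is to rule out all other small separators. This is done by the lifting theorem of Section~\ref{S-lifting} (Theorem~\ref{T-lifting}): if the self-joinings over a factor are supported on SBP pairs and the diagonal, then mean dimension pairs of the factor lift to SBP pairs. Section~\ref{S-extension} constructs the extension and proves Theorem~\ref{T-extension}. In Section~\ref{S-UPMD} we deduce Theorem~\ref{T-main} by taking for $Y$ a free minimal action in which all pairs of distinct points are mean dimension pairs. Actions with such uniformly positive mean dimension are studied in \cite{GarGut24,BarLin26}. We include a construction to keep the argument self-contained. It is in the spirit of Lindenstrauss's minimal example in \cite{Lin95} and of the strongly irreducible approximations of Frisch and Tamuz \cite{FriTam17}. Our results concern pairs only, and we do not settle whether mean dimension zero implies the SBP for free minimal actions of all amenable groups.

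We end the introduction with a consequence for factors. Blanchard and Lacroix showed that the quotient by the smallest closed invariant equivalence relation containing the entropy pairs has zero entropy \cite{BlaLac93}. The analogue for mean dimension fails, even for free minimal actions of $\Zb^d$. Indeed, the action in Theorem~\ref{T-main} is obtained by applying Theorem~\ref{T-extension} to a free action on a space $Y$. Its quotient $X'$ by the closed invariant equivalence relation generated by the mean dimension pairs factors onto $Y$, and so is free and minimal. Any two distinct points of $X'$ form an SBP pair by \cite[Proposition~4.3(4)]{KerLi24}. Hence $X'$ has positive mean dimension by \cite{GutLinTsu16}.

\section{Separators and a lifting theorem}\label{S-lifting}

Throughout, $G$ is a countably infinite amenable group with identity $e$, and all actions are continuous actions on compact metrizable spaces. We write $\sM_G(X)$ for the set of invariant Borel probability measures, and $\capa(Z)=\sup_{\mu\in\sM_G(X)}\mu(Z)$ for the \emph{capacity} of a closed set $Z\subseteq X$. We use three standard consequences of weak$^*$ compactness and F{\o}lner averaging.
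\begin{enumerate}[label=(\alph*)]
\item A closed set $Z$ has closed neighbourhoods whose capacities are arbitrarily close to $\capa(Z)$.
\item If $\varphi:X\to\Rb$ is bounded and upper semicontinuous and $\int\varphi\,d\mu<c$ for all $\mu\in\sM_G(X)$, then $|F|^{-1}\sum_{s\in F}\varphi(sx)<c$ for all $x\in X$ whenever the nonempty finite set $F\subseteq G$ is sufficiently left invariant.
\item A factor map $X\to Y$ sends $\sM_G(X)$ onto $\sM_G(Y)$.
\end{enumerate}

For a finite open cover $\cU$ let $D(\cU)$ be the least $n$ such that $\cU$ has a finite open refinement covering each point at most $n+1$ times. Put $\cU^F=\bigvee_{s\in F}s^{-1}\cU$. Then $\mdim(\cU)$ is the limit of $D(\cU^F)/|F|$ along left F{\o}lner sets, and the mean dimension of the action is $\sup_\cU\mdim(\cU)$.

\begin{definition}
Let $A_0,A_1\subseteq X$ be disjoint closed sets. A closed set $Z$ is a \emph{separator} between them if $X\setminus Z$ is the union of two disjoint open sets $U_0\supseteq A_0$ and $U_1\supseteq A_1$, which we call its \emph{sides}.
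\end{definition}

Two distinct points form an SBP pair exactly when there is no small separator between them. In particular, if $U_0$ and $U_1$ are the sides of a small separator, then $U_0\times U_1$ and $U_1\times U_0$ contain no SBP pair. Conversely, if $A_0$ and $A_1$ are disjoint closed sets and $A_0\times A_1$ contains no SBP pair, then by compactness there is a small separator between them \cite[Proposition~4.3(3)]{KerLi24}.

\begin{lemma}\label{L-function}
Let $Z$ be a separator with sides $U_0$ and $U_1$, let $B_i\subseteq U_i$ be compact for $i=0,1$, and let $\eps>0$. Then there are a closed set $N\supseteq Z$ disjoint from $B_0\cup B_1$ with $\capa(N)<\capa(Z)+\eps$ and a continuous function $f:X\to[0,1]$ with $f=i$ on $U_i\setminus N$ for $i=0,1$.
\end{lemma}

\begin{proof}
By (a) we can take $N$ to be a neighbourhood of $Z$. The sets $U_0\setminus\operatorname{int}N$ and $U_1\setminus\operatorname{int}N$ are then closed and disjoint, so Urysohn's lemma applies.
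\end{proof}

The next proposition is the two-set form of known arguments. The inequality comes from \cite[Theorem~5.4]{LinWei00}, and the converse follows \cite{Lin99,Niu21} (compare also \cite{Mey26}). Only the inequality is needed later. Recall that the \emph{uniform Rokhlin property} asks, for every $\eps>0$, for finite sets $F_1,\dots,F_n\subseteq G$, as left invariant as we wish, and open sets $B_1,\dots,B_n\subseteq X$ such that the levels $sB_j$ for $1\le j\le n$ and $s\in F_j$ are pairwise disjoint and the complement of their union has capacity less than $\eps$. Free minimal actions of $\Zb^d$ have this property \cite{Niu24}.

\begin{proposition}\label{P-capacity}
For disjoint closed sets $A_0,A_1\subseteq X$ we have
\[
\mdim(A_0,A_1)\le\inf\{\capa(Z): Z\text{ is a separator between }A_0\text{ and }A_1\},
\]
with equality if the action has the uniform Rokhlin property.
\end{proposition}

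\begin{proof}
Put $\cU=\{X\setminus A_0,X\setminus A_1\}$ and let $\eps>0$. Given a separator $Z$, take $N$ and $f$ from Lemma~\ref{L-function} with $B_i=A_i$. By (b), when $F$ is sufficiently invariant the map $x\mapsto(f(sx))_{s\in F}$ takes values in a skeleton of the cube $[0,1]^F$ of dimension at most $(\capa(Z)+\eps)|F|$. The cover of this skeleton by products of the intervals $[0,1)$ and $(0,1]$ pulls back to a refinement of $\cU^F$. Hence $D(\cU^F)\le(\capa(Z)+\eps)|F|$, which gives the inequality.

For the converse, let $F\subseteq G$ be finite and let $(\rho_V)_{V\in\sV}$ be a partition of unity subordinate to a refinement $\sV$ of $\cU^F$ that realizes $D(\cU^F)$. For $s\in F$ and $V\in\sV$ the set $sV$ meets at most one of $A_0$ and $A_1$. So we can choose a real matrix $(a_{s,V})$, with all square submatrices invertible, such that $a_{s,V}<0$ if $sV$ meets $A_0$ and $a_{s,V}>0$ if $sV$ meets $A_1$. Put $\Phi^F_s=\sum_V a_{s,V}\rho_V$. Then $\Phi^F_s(x)$ is negative if $sx\in A_0$ and positive if $sx\in A_1$. At any point, at most $D(\cU^F)$ of the functions $\Phi_s^F$ vanish.

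Now take $F_j$ and $B_j$ as in the uniform Rokhlin property, with $D(\cU^{F_j})\le(\mdim(\cU)+\eps)|F_j|$. Define $f_1$ on the union of the levels by $f_1(sx)=\Phi^{F_j}_s(x)$ for $x\in B_j$ and $s\in F_j$. By (a) there is a continuous $\chi:X\to[0,1]$ which is supported in this union and equals $1$ off a closed set of capacity less than $\eps$. Let $f_0\in C(X,\Rb)$ be negative on $A_0$ and positive on $A_1$. The zero set of $\chi f_1+(1-\chi)f_0$ is a separator between $A_0$ and $A_1$. Its measure under any $\mu\in\sM_G(X)$ is at most
\[
\eps+\sum_j D(\cU^{F_j})\mu(B_j)\le\mdim(\cU)+2\eps. \qedhere
\]
\end{proof}

Our lower bounds on mean dimension all come from the following observation.

\begin{lemma}\label{L-cube}
Let $A_0,A_1\subseteq X$ be disjoint closed sets and let $c>0$. Suppose that for every nonempty finite $F\subseteq G$ there are a set $T\subseteq F$ with $|T|\ge c|F|$ and a continuous map $\Gamma:[0,1]^T\to X$ such that $t\Gamma(\xi)\in A_i$ whenever $t\in T$ and $\xi_t=i\in\{0,1\}$. Then $\mdim(A_0,A_1)\ge c$.
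\end{lemma}

\begin{proof}
Put $\cU=\{X\setminus A_0,X\setminus A_1\}$. No member of $\Gamma^{-1}(\cU^F)$ meets two opposite faces of the cube. Lebesgue's covering theorem then gives $D(\cU^F)\ge|T|$.
\end{proof}

For a factor map $\pi:X\to Y$ we equip $R_\pi=\{(x,x')\in X^2:\pi(x)=\pi(x')\}$ with the diagonal action.

\begin{theorem}\label{T-lifting}
Let $\pi:X\to Y$ be a factor map. Suppose that for every $\lambda\in\sM_G(R_\pi)$ each off-diagonal point in the support of $\lambda$ is an SBP pair. Then every mean dimension pair of $Y$ is the image under $\pi\times\pi$ of an SBP pair of $X$.
\end{theorem}

\begin{proof}
Let $y_0,y_1\in Y$ be distinct points such that $\pi^{-1}(y_0)\times\pi^{-1}(y_1)$ contains no SBP pair. We will show that they do not form a mean dimension pair. There is a small separator between the two fibres, say with sides $U_0$ and $U_1$. Since $\pi$ is closed, $y_i$ has a closed neighbourhood $B_i$ with $\pi^{-1}(B_i)\subseteq U_i$. The sets $B_0$ and $B_1$ are disjoint. Choose a closed neighbourhood $A_i$ of $y_i$ and a continuous function $\chi_i:Y\to[0,1]$ which equals $1$ on $A_i$ and $0$ off $B_i$.

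Let $\eps>0$. By Lemma~\ref{L-function} there are a closed set $N\supseteq X\setminus(U_0\cup U_1)$ with $\capa(N)<\eps$ and a continuous $f:X\to[0,1]$ which equals $i$ on $U_i\setminus N$ and on $\pi^{-1}(B_i)$. By hypothesis, every $\lambda\in\sM_G(R_\pi)$ vanishes on $U_0\times U_1$ and $U_1\times U_0$. Since its marginals are invariant,
\[
\int|f(x)-f(x')|\,d\lambda(x,x')\le\lambda(N\times X)+\lambda(X\times N)<2\eps.
\]
Applying (b) to the action on $R_\pi$, we obtain a nonempty finite set $F\subseteq G$ such that
\begin{equation}\label{E-fibre}
\frac1{|F|}\sum_{s\in F}|f(sx)-f(sx')|<2\eps
\end{equation}
for all $(x,x')\in R_\pi$.

For fixed $x'$, the set of $x\in X$ satisfying \eqref{E-fibre} is open and contains the fibre through $x'$. It therefore contains the preimage of a neighbourhood of $\pi(x')$. Thus there are points $x_1,\dots,x_n\in X$ and a partition of unity $\rho_1,\dots,\rho_n$ on $Y$ such that \eqref{E-fibre} holds with $x'=x_j$ whenever $\rho_j(\pi(x))>0$. Put $\Phi_s=\sum_jf(sx_j)\rho_j$ for $s\in F$. By convexity,
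\[
\frac1{|F|}\sum_{s\in F}|\Phi_s(\pi(x))-f(sx)|<2\eps\qquad\text{for all }x\in X.
\]
Define a continuous function $g:Y\to[0,1]$ by $g(y)=|F|^{-1}\sum_{s\in F}\Phi_s(s^{-1}y)$. For every $\mu\in\sM_G(X)$, invariance gives
\begin{align*}
\int|g\circ\pi-f|\,d\mu
&\le\frac1{|F|}\sum_{s\in F}\int|\Phi_s(\pi(s^{-1}x))-f(x)|\,d\mu(x)\\
&=\int\frac1{|F|}\sum_{s\in F}|\Phi_s(\pi(x))-f(sx)|\,d\mu(x)<2\eps.
\end{align*}

Put $g'=(1-\chi_0-\chi_1)g+\chi_1$. Then $g'=i$ on $A_i$, so that $Z'=\{g'=1/2\}$ is a separator between $A_0$ and $A_1$. As $f=i$ on $\pi^{-1}(B_i)$, we have
\[
g'\circ\pi-f=\big((1-\chi_0-\chi_1)\circ\pi\big)\,(g\circ\pi-f).
\]
Since $f$ takes only the values $0$ and $1$ off $N$, it follows that $|g\circ\pi-f|\ge1/2$ on $\pi^{-1}(Z')\setminus N$. Hence $\mu(\pi^{-1}(Z'))<5\eps$ for all $\mu\in\sM_G(X)$, and so $\capa(Z')\le5\eps$ by (c). The sets $A_0$ and $A_1$ were chosen before $\eps$, so Proposition~\ref{P-capacity} yields $\mdim(A_0,A_1)=0$.
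\end{proof}

\section{Almost one-to-one extensions and the proof of Theorem~\ref{T-extension}}\label{S-extension}

Fix a topologically free minimal action $G\curvearrowright Y$, a compatible metric on $Y$, and an $\eps>0$. We obtain $X$ by coding orbits with functions that are continuous off nowhere dense sets, as in the semicocycle description of Toeplitz flows \cite{Dow05}.

Choose a sequence $(A_{k,0},A_{k,1})_{k\in\Nb}$ of pairs of disjoint closed subsets of $Y$ with the following property: any distinct points $y_0,y_1$ have neighbourhoods $A_0,A_1$ such that $(A_{k,0},A_{k,1})=(A_0,A_1)$ for infinitely many $k$. Let $O_k\supseteq A_{k,1}$ be an open set whose closure misses $A_{k,0}$, and put $C_k=\partial O_k$. The set $C_k$ is closed, nowhere dense, and disjoint from $A_{k,0}\cup A_{k,1}$. For $y\in Y$ put
\[
I(y)=\{(k,s)\in\Nb\times G: sy\in C_k\}.
\]
By the Baire category theorem, the set $Y^*$ of points $y$ with trivial stabilizer and $I(y)=\emptyset$ is dense in $Y$.

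Choose finite sets $F_k\subseteq G$ containing $e$ such that $\sum_k1/|F_k|<\eps$, and put $E_k=F_k^{-1}F_k$. For $I\subseteq\Nb\times G$ let $K_I$ be the set of all $v\in[0,1]^I$ such that, for each $k$, the sets $F_ks$ with $(k,s)\in I$ and $0<v(k,s)<1$ are pairwise disjoint. Equivalently, $v(k,s)$ and $v(k,as)$ never both lie in $(0,1)$ when $a\in E_k\setminus\{e\}$. The set $K_I$ is compact. If $I$ is finite then $K_I$ is path connected. Indeed, any $v$ can be joined to $0$ by first shrinking to zero the coordinates that lie in $(0,1)$, and then lowering the remaining ones one at a time.

\begin{lemma}\label{L-coding}
There are continuous functions $h_k:Y\setminus C_k\to[0,1]$ for $k\in\Nb$ satisfying the following conditions:
\begin{enumerate}
\item $h_k=i$ on $A_{k,i}$ for $i=0,1$,
\item if $0<h_k(y)<1$ and $a\in E_k\setminus\{e\}$, then $ay\notin C_k$ and $h_k(ay)\in\{0,1\}$,
\item for all $y\in Y$, finite $I\subseteq I(y)$, and $v\in K_I$ there is a sequence $y^{(n)}\to y$ in $Y^*$ such that $h_k(sy^{(n)})\to v(k,s)$ for all $(k,s)\in I$.
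\end{enumerate}
\end{lemma}

\begin{proof}
Consider the triples $(I,y,v)$ occurring in (3). There are countably many possibilities for $I$. By separability there is therefore a sequence $(I_j,y_j,v_j)_{j\in\Nb}$ of such triples with the property that, for every triple $(I,y,v)$, there is a subsequence along which $I_j=I$ and $(y_j,v_j)\to(y,v)$.

We recursively choose points $y_j'\in Y^*$ within distance $1/j$ of $y_j$, and open neighbourhoods $V_j$ of $y_j'$, such that the following hold for all $(k,s)\in I_j$:
\begin{enumerate}[label=(\roman*)]
\item $s\overline{V_j}$ lies in the $1/j$-neighbourhood of $C_k$ and misses $A_{k,0}\cup A_{k,1}$,
\item $s\overline{V_j}\cap E_kt\overline{V_l}=\emptyset$ whenever $l<j$ and $(k,t)\in I_l$,
\item $E_ks\overline{V_j}\cap C_k=\emptyset$,
\item $as\overline{V_j}\cap t\overline{V_j}=\emptyset$ whenever $a\in E_k$, $(k,t)\in I_j$, and $as\ne t$,
\item the indicator function $1_{O_k}$ has a constant value $u_j(k,s)$ on $s\overline{V_j}$.
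\end{enumerate}
To carry out step $j$, note that $sy_j\in C_k$ for $(k,s)\in I_j$, and that the compact sets $E_kt\overline{V_l}$ in (ii) miss $C_k$ by (iii) at step $l$. Hence (i) and (ii) hold as soon as $\overline{V_j}$ lies in a sufficiently small open ball about $y_j$, which we take of radius less than $1/j$. Choose $y_j'\in Y^*$ in this ball. Since $I(y_j')=\emptyset$ and $y_j'$ has trivial stabilizer, every sufficiently small neighbourhood $V_j$ of $y_j'$ also satisfies (iii), (iv), and (v).

Let $\gamma_j:[0,1]\to K_{I_j}$ be a path from $u_j$ to $v_j$. Let $\tau_j:Y\to[0,1]$ be a continuous function which equals $1$ at $y_j'$ and vanishes off $V_j$. For fixed $k$, the sets $s\overline{V_j}$ with $j\in\Nb$ and $(k,s)\in I_j$ are pairwise disjoint by (ii) and (iv). By (i) and (iii) they form a locally finite family of compact subsets of $Y\setminus C_k$. Put
\[
h_k(sy)=\gamma_j(\tau_j(y))(k,s)\qquad\text{for }y\in\overline{V_j}\text{ and }(k,s)\in I_j,
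\]
and put $h_k=1_{O_k}$ on the rest of $Y\setminus C_k$. By (v) the function $h_k$ is continuous. Condition (1) follows from (i). Condition (3) holds because $h_k(sy_j')=v_j(k,s)$ for all $(k,s)\in I_j$.

It remains to check (2). A point at which $0<h_k<1$ has the form $sy$ with $y\in V_j$ and $(k,s)\in I_j$. Let $a\in E_k\setminus\{e\}$. By (iii) we have $asy\notin C_k$. Suppose that $0<h_k(asy)<1$. Then $asy\in tV_l$ for some $l$ and some $(k,t)\in I_l$. As $E_k$ is symmetric, (ii) forces $l=j$, and then (iv) forces $t=as$. So the coordinates of $\gamma_j(\tau_j(y))$ at $(k,s)$ and $(k,as)$ both lie in $(0,1)$, contradicting the definition of $K_{I_j}$.
\end{proof}

Define
\[
X=\big\{(y,z)\in Y\times K_{\Nb\times G}: z(k,s)=h_k(sy)\text{ for all }(k,s)\notin I(y)\big\}.
\]
This set is closed, since each $h_k$ is continuous on the open set $Y\setminus C_k$. It is invariant under the action $t(y,z)=(ty,tz)$, where $(tz)(k,s)=z(k,st)$. Let $\pi:X\to Y$ be the coordinate projection. By Lemma~\ref{L-coding}(2), the prescribed coordinates of $z$ conflict neither with each other nor with any choice of the coordinates in $I(y)$. Consequently
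\begin{equation}\label{E-fibres}
(y,z)\mapsto z|_{I(y)}\text{ is a homeomorphism from }\pi^{-1}(y)\text{ onto }K_{I(y)}.
\end{equation}
In particular $\pi$ is a factor map.

\begin{lemma}\label{L-minimal}
The action $G\curvearrowright X$ is minimal and has mean dimension less than $\eps$, and $\pi$ is almost one-to-one.
\end{lemma}

\begin{proof}
The fibres over $Y^*$ are singletons, and we claim that their union is dense. Let $(y,z)\in X$ and let $J\subseteq\Nb\times G$ be finite. Apply Lemma~\ref{L-coding}(3) with $I=J\cap I(y)$ and $v=z|_I$. The resulting sequence satisfies $h_k(sy^{(n)})\to z(k,s)$ for $(k,s)\in I$. The same holds for $(k,s)\in J\setminus I$ by the continuity of $h_k$ at $sy$. This proves the claim. A nonempty closed invariant subset of $X$ maps onto $Y$, so it contains $\pi^{-1}(Y^*)$ and hence equals $X$.

If $(y_0,z_0),(y_1,z_1)\in X$ and $y_0\ne y_1$, then $z_0(k,e)=0$ and $z_1(k,e)=1$ for some $k$. Thus $X$ embeds into $K_{\Nb\times G}$. Given a finite open cover $\cU$ of $X$, there are therefore an $n\in\Nb$ and a finite set $L\subseteq G$ such that $\cU$ is refined by the pullback of an open cover of $K_{\{1,\dots,n\}\times L}$. Then $\cU^F$ is refined by the pullback of an open cover of $K_{\{1,\dots,n\}\times LF}$. This is a cubical complex of dimension at most $\sum_{k\le n}|F_kLF|/|F_k|$. Dividing by $|F|$ and passing to the limit along F{\o}lner sets, we get $\mdim(\cU)\le\sum_k1/|F_k|<\eps$.
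\end{proof}

\begin{lemma}\label{L-joinings}
For every $\lambda\in\sM_G(R_\pi)$, each off-diagonal point $(x_0,x_1)$ in the support of $\lambda$ is a mean dimension pair.
\end{lemma}

\begin{proof}
Let $A_0$ and $A_1$ be disjoint closed neighbourhoods of $x_0$ and $x_1$. Choose an $n\in\Nb$, a nonempty finite set $L\subseteq G$, and open neighbourhoods $U_i\subseteq A_i$ of $x_i$ such that membership of $(y,z)$ in $U_i$ depends only on $y$ and on the restriction of $z$ to $\{1,\dots,n\}\times L$. Put $\delta=\lambda(U_0\times U_1)>0$ and $M=\bigcup_{k\le n}F_kL$.

Let $F\subseteq G$ be nonempty and finite. By the invariance of $\lambda$ there is a point $((y,z_0),(y,z_1))\in R_\pi$ such that at least $\delta|F|$ elements $t\in F$ satisfy $t(y,z_i)\in U_i$ for both $i=0,1$. Among these elements choose a maximal subset $T$ for which the sets $Mt$ with $t\in T$ are pairwise disjoint. Then $|T|\ge\delta|F|/|M|^2$.

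For $t\in T$ put $I_t=I(y)\cap(\{1,\dots,n\}\times Lt)$, and choose a path $\gamma_t$ in $K_{I_t}$ from $z_0|_{I_t}$ to $z_1|_{I_t}$. Given $\xi\in[0,1]^T$, consider the function on $I(y)$ which equals $\gamma_t(\xi_t)$ on $I_t$ for each $t\in T$ and vanishes elsewhere. It belongs to $K_{I(y)}$ because the sets $Mt$ are disjoint. By \eqref{E-fibres} it determines a point $\Gamma(\xi)\in\pi^{-1}(y)$, which depends continuously on $\xi$. If $\xi_t=i\in\{0,1\}$, then the second component of $\Gamma(\xi)$ agrees with $z_i$ on $\{1,\dots,n\}\times Lt$, and so $t\Gamma(\xi)\in U_i$. Lemma~\ref{L-cube} now gives $\mdim(A_0,A_1)\ge\delta/|M|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-extension}]
In view of Lemma~\ref{L-minimal}, only (1) and (2) remain. Since mean dimension pairs are SBP pairs, (2) follows from Lemma~\ref{L-joinings} and Theorem~\ref{T-lifting}.

For (1), let $x_0,x_1\in X$ have distinct images under $\pi$. These images have neighbourhoods $A_0,A_1$ with $(A_{k,0},A_{k,1})=(A_0,A_1)$ for infinitely many $k$. For each such $k$, Lemma~\ref{L-coding}(1) shows that
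\[
Z_k=\{(y,z)\in X:z(k,e)=1/2\}
\]
is a separator between $\pi^{-1}(A_0)$ and $\pi^{-1}(A_1)$. We have $aZ_k\cap Z_k=\emptyset$ for $a\in E_k\setminus\{e\}$. So the sets $sZ_k$ for $s\in F_k$ are pairwise disjoint, and $\capa(Z_k)\le1/|F_k|$. Letting $k\to\infty$ and using Proposition~\ref{P-capacity}, we obtain $\mdim(\pi^{-1}(A_0),\pi^{-1}(A_1))=0$. Thus $(x_0,x_1)$ is not a mean dimension pair.
\end{proof}

\section{Uniformly positive mean dimension and the proof of Theorem~\ref{T-main}}\label{S-UPMD}

In this section $G=\Zb^d$, distances are taken in the supremum norm, and $Q_r=\{-r,\dots,r\}^d$. A subset of $G$ is \emph{$R$-dense} if it meets every translate of $Q_R$. A \emph{subshift} is a nonempty closed subset of $[0,1]^G$ which is invariant under the action $(ty)(s)=y(s+t)$.

Given $R$, fix a partition of $G$ into segments of $2R+1$ consecutive points parallel to the first axis. Call a set \emph{$R$-thin} if it has at most two points in each segment. Every $R$-dense set $P$ has a subset which is both $R$-dense and $R$-thin. Indeed, a translate of $Q_R$ meets each segment in an initial or final piece, so it suffices to keep the first and last points of $P$ in each segment.

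\begin{definition}
A subshift $Y$ is \emph{flexible} with constant $b$, an integer $b\ge0$, if the following hold:
\begin{enumerate}[label=(F\arabic*)]
\item a point of $[0,1]^G$ lies in $Y$ provided that on each translate of $Q_b$ it agrees with some point of $Y$,
\item for all $y,y'\in Y$ and finite $D\subseteq G$ there is a point of $Y$ which equals $y'$ on $D$ and $y$ off $D+Q_b$,
\item if $y,y'\in Y$ agree off a finite set $D$, then they are joined by a path in $Y$ along which the coordinates outside $D+Q_b$ are constant.
\end{enumerate}
\end{definition}

These conditions persist when $b$ is increased. The full shift is flexible with constant $0$.

\begin{lemma}\label{L-flexible}
Let $Y$ be a flexible subshift, $u\in Y$, and $r\in\Nb$. For $y\in Y$ let $\Occ(y)$ be the set of all $p\in G$ such that $py$ agrees with $u$ on $Q_r$. Then for all sufficiently large $R$ the set
\[
Y'=\{y\in Y:\Occ(y)\text{ is }R\text{-dense}\}
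\]
is a flexible subshift.
\end{lemma}

\begin{proof}
Let $b$ be a constant for $Y$ and put $a=2r+4b$. Choose $\ell$ such that $8(2\ell+2a+1)^{d-1}|Q_a|<|Q_\ell|$, and let $R\ge3\ell+a+1$.

Let $P$ and $P'$ be $R$-thin sets. A translate of $Q_{\ell+a}$ meets at most $2(2\ell+2a+1)^{d-1}$ segments, and so contains at most $8(2\ell+2a+1)^{d-1}$ points of $P\cup P'$. Hence every translate of $Q_\ell$ contains a point at distance greater than $a$ from $P\cup P'$. Choose one such point in each of the cubes $(2\ell+a+1)g+Q_\ell$ for $g\in G$. This yields an $R$-dense set $S$ whose points are at distance greater than $a$ from each other and from $P\cup P'$.

Let $S_0\subseteq S$ be finite and $y\in Y$. Apply (F2) to the set $s+Q_{r+b}$, followed by (F3), for each $s\in S_0$ in turn. We obtain a path in $Y$ which starts at $y$, is constant off $S_0+Q_{r+3b}$, and ends at a point $\tilde y$ such that $s\tilde y$ agrees with $u$ on $Q_{r+b}$ for all $s\in S_0$. We call this \emph{planting at $S_0$}. By the choice of $a$, later steps do not disturb earlier ones, and no coordinate in $(P\cup P')+Q_r$ is changed.

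The set $Y'$ is closed and invariant, and it satisfies (F1) with constant $\max(b,R+r)$. Planting at larger and larger subsets of $S$ and passing to a limit shows that it is nonempty. Now let $y,y'\in Y'$ and let $D\subseteq G$ be finite. Take $P\subseteq\Occ(y)$ and $P'\subseteq\Occ(y')$ to be $R$-dense and $R$-thin, let $S$ be as above, and put $c=2R+r+b$.

To verify (F2), put $D_1=D+Q_{2R+2r+3b}$. Take a point of $Y$ equal to $y'$ on $D_1$ and to $y$ off $D_1+Q_b$, and plant at
\[
S_0=(S\cap(D_1+Q_c))\setminus(D+Q_{r+3b}).
\]
The resulting point $y''$ equals $y'$ on $D$ and $y$ off $D_1+Q_{c+r+3b}$. Let $B$ be a translate of $Q_R$. If $B$ meets $D+Q_{r+3b}$, then $B+Q_r\subseteq D_1$ and so $B\cap P'\subseteq\Occ(y'')$. If $B$ misses $D_1+Q_{r+b}$, then $B\cap P\subseteq\Occ(y'')$. In the remaining case $B\cap S\subseteq S_0\subseteq\Occ(y'')$. Thus $y''\in Y'$.

To verify (F3), suppose that $y$ and $y'$ agree off $D$. In both points plant at $S_0=S\cap(D+Q_c)$. The two paths stay in $Y'$ because of $P$ and $P'$, respectively. Their endpoints agree off the finite set
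\[
D'=(D\cup(S_0+Q_{r+3b}))\setminus(S_0+Q_{r+b}),
\]
and so are joined by a path in $Y$ which is constant off $D'+Q_b$. For each point $y''$ on this path, $\Occ(y'')$ contains both $S_0$ and $P\setminus(D+Q_{r+b})$. The union of these two sets is $R$-dense, since a translate of $Q_R$ which meets $D+Q_{r+b}$ lies in $D+Q_c$. Concatenating the three paths joins $y$ to $y'$ within $Y'$, with no change off $D+Q_{c+r+4b}$.
\end{proof}

\begin{proposition}\label{P-UPMD}
There is a free minimal subshift $Y\subseteq[0,1]^G$ in which any two distinct points form a mean dimension pair.
\end{proposition}

\begin{proof}
We construct flexible subshifts $Y_0\supseteq Y_1\supseteq\cdots$ with constants $b_0\le b_1\le\cdots$, starting from the full shift. Suppose that $Y_{n-1}$ is given. By compactness and (F2) there are a $u_n\in Y_{n-1}$ and an integer $r_n\ge n+2b_{n-1}$ with the following property: for each $y\in Y_{n-1}$ there is a $t\in Q_{r_n-n}$ such that $|(tu_n)(s)-y(s)|<1/(3n)$ for all $s\in Q_n$. Define $\Occ_n$ using $u_n$ and $r_n$. Let $Y_n$ be the subshift supplied by Lemma~\ref{L-flexible} for an $R_n$ so large that
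\begin{equation}\label{E-density}
\frac{2|Q_{2r_n}|}{2R_n+1}<2^{-n-1}.
\end{equation}
Put $Y=\bigcap_nY_n$. Every point of $Y$ contains a copy of $u_n|_{Q_{r_n}}$ for every $n$. It follows that $Y$ is minimal and has more than one point.

Let $F\subseteq G$ be nonempty and finite. We claim that there are a $y\in Y$ and a set $T_0\subseteq F$ with $|T_0|\ge|F|/2$ such that
\begin{equation}\label{E-room}
\Occ_k(y)\setminus(T_0+Q_{2r_k})\text{ is }R_k\text{-dense}
\end{equation}
for every $k\in\Nb$. For fixed $T_0$ and $k$ this is a closed condition on $y$. By compactness it therefore suffices to arrange it for $k\le N$, with $N$ arbitrary. Take any $y'\in Y$ and choose $R_k$-dense $R_k$-thin sets $P_k\subseteq\Occ_k(y')$. By \eqref{E-density} the set $W=\bigcup_{k\le N}(P_k+Q_{2r_k})$ has upper density less than $1/2$. Hence for some $g\in G$ at least half of $F+g$ lies outside $W$. We may then take $y=gy'$ and $T_0=F\setminus(W-g)$, which proves the claim.

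Now let $y_0,y_1\in Y$ be distinct, with disjoint closed neighbourhoods $A_0$ and $A_1$. Choose $n$ so that every point of $Y$ which agrees with $y_i$ on $Q_n$ lies in $A_i$. Put $b=b_{n-1}$ and $\rho=n+2b$, and note that $\rho\le r_k$ for all $k\ge n$. Given $F$, take $y$ and $T_0$ as in the claim. Let $T\subseteq T_0$ be a maximal subset whose points are at distance greater than $2\rho+2b$ from each other. Then $|T|\ge|F|/(2|Q_{2\rho+2b}|)$.

By (F2) and (F3), for each $t\in T$ there is a path $\gamma_t:[0,1]\to Y_{n-1}$, all of whose points equal $y$ off $t+Q_\rho$, such that $t\gamma_t(i)$ agrees with $y_i$ on $Q_n$ for $i=0,1$. For $\xi\in[0,1]^T$ let $\Gamma(\xi)$ equal $\gamma_t(\xi_t)$ on $t+Q_\rho$ for each $t\in T$, and $y$ elsewhere. A translate of $Q_b$ meets at most one of the cubes $t+Q_\rho$, so $\Gamma(\xi)\in Y_{n-1}$ by (F1). For $k\ge n$, the set in \eqref{E-room} is contained in $\Occ_k(\Gamma(\xi))$ because $\rho\le r_k$. Thus $\Gamma(\xi)\in Y$. Lemma~\ref{L-cube} gives $\mdim(A_0,A_1)>0$, and so $(y_0,y_1)$ is a mean dimension pair.

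Finally, since $G$ is Abelian and the action is minimal, all points of $Y$ have the same stabilizer $H$. The images under $\Gamma$ of two distinct vertices of the cube differ on a nonempty finite subset of $G$, and this subset is invariant under $H$. Hence $H$ is finite and therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Let $Y$ be as in Proposition~\ref{P-UPMD} and let $\pi:X\to Y$ be given by Theorem~\ref{T-extension}. The action on $X$ is minimal, and it is free because the action on $Y$ is. Let $X^*$ be the dense $G_\delta$ set of points which are alone in their fibre. By Theorem~\ref{T-extension}(1), no point of $X^*$ belongs to a mean dimension pair. This gives (2).

Suppose that two distinct points of $X$ do not form an SBP pair. Then there is a small separator with nonempty sides $U_0$ and $U_1$. Choose $x_i\in U_i\cap X^*$ for $i=0,1$. The points $\pi(x_0)$ and $\pi(x_1)$ are distinct and hence form a mean dimension pair. The only pair lying above it is $(x_0,x_1)$, which is therefore an SBP pair by Theorem~\ref{T-extension}(2). But $U_0\times U_1$ contains no SBP pair. This contradiction proves (1).
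\end{proof}

In this example the SBP pairs, unlike the mean dimension pairs, detect that there is no nontrivial factor with the SBP. One may ask whether they always determine the largest factor with the SBP.

\begin{question}
For a free minimal action of $\Zb^d$, does the quotient by the smallest closed invariant equivalence relation containing the SBP pairs have the SBP?
\end{question}

\end{document}
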